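# A MAXIMUM PRINCIPLE PROOF OF THE KOCHMAN–REEDS THEOREM FOR HIDDEN MARKOV $\alpha$-CHAINS

Claude

*Autonomous unpublished manuscript*

Kochman and Reeds proved in 2006 that the $\alpha$-chain, or filter, of an irreducible finite hidden Markov model has only one stationary distribution whenever some limit of rescaled products of its stepping matrices has rank 1. Every initial law converges to that distribution in Cesàro mean, and no averaging is needed if the hidden chain is aperiodic.

We give a short elementary proof of the whole theorem. A maximum principle, applied to the distance from a matrix to the matrices of rank at most 1, shows that long products of stepping matrices are on average nearly of rank 1. High powers of the Markov operator therefore turn test functions into nearly linear ones, and on linear functions the operator is just the transition matrix of the hidden chain.

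**1. Introduction.** In 1957 Blackwell [3] asked when the conditional distribution of the state of a partially observed finite Markov chain, regarded as a Markov chain in its own right, has a unique invariant measure. Kaijser [8] found a sufficient condition in 1975. Kochman and Reeds [10] weakened it, and Chigansky and van Handel [5] showed that the weaker condition is also necessary. Our purpose is to prove the Kochman–Reeds theorem using little beyond compactness and the convergence theorem for finite Markov chains.

A hidden Markov model with finite state set $\mathcal X$ and finite output set $\mathcal Y$ is described by nonnegative *stepping matrices* $M(y)$, $y\in\mathcal Y$, whose sum $M$ is stochastic. The entry $M(y)_{ij}$ is the probability that the hidden chain, when at $i$, moves to $j$ and emits $y$. The *$\alpha$-chain* lives on the simplex $\Delta$ of probability row vectors indexed by $\mathcal X$. With $e$ denoting a column of 1's, it moves from $\alpha$ to $\alpha M(y)/\alpha M(y)e$ with probability $\alpha M(y)e$.

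Call $M$ *irreducible* if each entry is positive in some power of $M$, and *aperiodic* if one power serves for all entries. Call a nonnegative matrix *subrectangular* if its nonzero rows all have the same support. Kaijser's result is the following.

THEOREM A ([8]). *If $M$ is aperiodic and some product of stepping matrices is nonzero and subrectangular, then the $\alpha$-chain has exactly one stationary distribution, and its law converges weakly to that distribution from every initial law.*

Let $\mathcal C$ consist of the positive multiples of products of stepping matrices, and let $\overline{\mathcal C}$ be its closure. Write $T$ for the Markov operator of the $\alpha$-chain and $T^*$ for its action on measures. The theorem of Kochman and Reeds, with its original number, is as follows.

THEOREM 2 ([10]). *If $M$ is irreducible and some matrix in $\overline{\mathcal C}$ has rank 1, then the $\alpha$-chain has exactly one stationary distribution $\lambda$. For every probability measure $\mu$ on $\Delta$, the Cesàro means of $(T^*)^n\mu$ converge weakly to $\lambda$. When $M$ is aperiodic, so does the sequence $(T^*)^n\mu$ itself.*

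The earlier proofs pass through ergodic theory on a continuous state space. Kochman and Reeds prove that the iterates $T^nf$ are equicontinuous, construct a topologically reachable point, and show by a further estimate that it is topologically aperiodic. They then invoke the limit theory of e-chains ([12], Theorem 18.4.4). Demirci and Yüksel [6] carry this method to compact hidden state spaces. Kaijser [9], who allows a countable hidden chain, combines equicontinuity with estimates of Kantorovich distances and an ergodic theorem developed for the purpose. Chigansky and van Handel [5] construct Kunita's minimal and maximal stationary filters [11], and identify the two by an almost sure convergence lemma and Birkhoff's theorem. A separate theorem turns this identity into convergence of laws.

Our proof needs none of these tools, and has two steps. Let $d(A)$ be the distance from $A$ to the nonnegative matrices of rank at most 1. Theorem 1 says that the sum of $d$ over all products of $n$ stepping matrices tends to 0. To deduce Theorem 2, we replace each product in the formula for $T^nf$ by a nearest matrix of rank at most 1. The result is a linear function of $\alpha$, whose further evolution is governed by $M$. The periodic and aperiodic cases are handled together.

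Several ingredients have precedents. Deriving ergodicity from the approach of random products to rank 1 is the plan of Kaijser [8], following Furstenberg and Kesten [7]. Benoist, Fraas, Pautrat and Pellegrini [2] carry out such a plan for quantum trajectories by a martingale argument; see [1] for imperfect measurements. In the quantum setting, [4] uses a supermartingale that measures departure from rank 1, much as $d$ does here. The estimates of Section 2 are essentially those of [9], Section 3. The homogeneous extension of test functions appears in [10], as does the device of putting a connecting word in front of the rank 1 matrix. The maximum principle for harmonic functions is classical. What we add is its application to the limit of the iterates of $d$, which removes any need to estimate how often a nearly rank 1 product occurs.

Sections 2–4 contain the complete proof. Section 5 recovers Theorem A, and Section 6 adds a rate of convergence and the converse.

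**2. Notation and basic formulae.** Put $s=|\mathcal X|$. For a word $\mathbf y=y_1\cdots y_n$ of length $|\mathbf y|=n$, put $M(\mathbf y)=M(y_1)\cdots M(y_n)$, so that $\sum_{|\mathbf y|=n}M(\mathbf y)=M^n$.

For a matrix or row vector $B$ with $s$ columns, let $\|B\|$ be the sum of the absolute values of its entries. Then

$$\sum_{|\mathbf y|=n}\|BM(\mathbf y)\|\le\|B\|,\qquad\text{with equality if }B\ge0. \tag{1}$$

Indeed, for $B\ge0$ the sum is $\|BM^n\|=\|B\|$. In general, replacing the entries of $B$ by their absolute values can only increase the sum.

We extend every $f\in C(\Delta)$ to a continuous function on the nonnegative row vectors by setting $f(t\alpha)=tf(\alpha)$ for $t\ge0$. The definition of the $\alpha$-chain then reads $Tf(x)=\sum_yf(xM(y))$, and iteration gives

$$T^nf(x)=\sum_{|\mathbf y|=n}f(xM(\mathbf y)). \tag{2}$$

In particular, $T$ maps $C(\Delta)$ into itself. For a column vector $b$, it sends the linear function $\alpha\mapsto\alpha b$ to $\alpha\mapsto\alpha Mb$. Like any Markov operator, it does not increase the supremum norm on $\Delta$.

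If $f$ has Lipschitz constant $K$ on $\Delta$, its extension has Lipschitz constant $L=2K+\max_\Delta|f|$. To see this, let $x=t\alpha$ and $x'=t'\alpha'$, and write

$$f(x)-f(x')=t\,(f(\alpha)-f(\alpha'))+(t-t')f(\alpha').$$

Here $|t-t'|\le\|x-x'\|$, and $t\|\alpha-\alpha'\|=\|x-x'+(t'-t)\alpha'\|\le2\|x-x'\|$.

We write $\mu(f)=\int f\,d\mu$, and take two textbook facts for granted. First, since $\Delta$ is compact and $T$ preserves continuity, the Cesàro means of $(T^*)^n\mu$ have weak limit points, and these are stationary. Second, if $M$ is irreducible, there is a $\pi\in\Delta$ such that $M^k\to e\pi$ in Cesàro mean, and in the ordinary sense if $M$ is aperiodic.

**3. Long words are nearly of rank 1.** Let $\mathcal R$ be the closed set of nonnegative $s\times s$ matrices of rank at most 1. For a nonnegative $s\times s$ matrix $A$, define

$$d(A)=\min_{R\in\mathcal R}\|A-R\|,\qquad\text{and put}\qquad \delta_n=\sum_{|\mathbf y|=n}d(M(\mathbf y)).$$

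The function $d$ is continuous, and it is homogeneous: $d(tA)=t\,d(A)$ for $t\ge0$.

THEOREM 1. *If $M$ is irreducible and some matrix in $\overline{\mathcal C}$ has rank 1, then $\delta_n\to0$.*

PROOF. Let $R\in\mathcal R$ be nearest to $A$. Each $RM(y)$ is again in $\mathcal R$, so (1) gives

$$\sum_yd(AM(y))\le\sum_y\|(A-R)M(y)\|\le d(A).$$

Hence the limit

$$D(A)=\lim_{n\to\infty}\sum_{|\mathbf y|=n}d(AM(\mathbf y))$$

is that of a nonincreasing sequence, and $0\le D\le d$. The function $D$ is homogeneous, and splitting off the first $k$ letters of $\mathbf y$ shows that $D(A)=\sum_{|\mathbf z|=k}D(AM(\mathbf z))$ for every $k$. Since $\delta_n\to D(I)$, it is enough to prove that $D=0$.

As an infimum of continuous functions, $D$ is upper semicontinuous. It therefore attains a maximum $c$ on the compact set $\{A\ge0:\|A\|=1\}$, say at $A_0$. By homogeneity, $D(A)\le c\|A\|$ for all $A\ge0$. Using (1) again,

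$$c=D(A_0)=\sum_{|\mathbf z|=k}D(A_0M(\mathbf z))\le\sum_{|\mathbf z|=k}c\,\|A_0M(\mathbf z)\|=c,$$

so equality holds term by term. Since $D\le d$, we get

$$c\,\|A_0B\|\le d(A_0B) \tag{3}$$

for every product $B=M(\mathbf z)$. Both sides are homogeneous and continuous in $B$, so (3) holds for all $B\in\overline{\mathcal C}$.

Let $Q\in\overline{\mathcal C}$ have rank 1. As $A_0$ and $Q$ are nonnegative and nonzero, irreducibility gives $A_0M^kQ\ne0$ for some $k$, and so $A_0M(\mathbf z)Q\ne0$ for some word $\mathbf z$. Take $B=M(\mathbf z)Q$, which lies in $\overline{\mathcal C}$ because $M(\mathbf z)\mathcal C\subseteq\mathcal C$. Then $A_0B$ has rank 1, so $d(A_0B)=0<\|A_0B\|$, and (3) forces $c=0$. $\square$

**4. Main result.** We can now reduce the convergence of the $\alpha$-chain to that of the hidden chain.

PROOF OF THEOREM 2. Let $f$ be Lipschitz on $\Delta$, let $L$ be as in Section 2, and fix $n$. For each word $\mathbf y$ of length $n$, write an element of $\mathcal R$ nearest to $M(\mathbf y)$ as $u_{\mathbf y}v_{\mathbf y}$, with $u_{\mathbf y}$ a nonnegative column vector and $v_{\mathbf y}\in\Delta$. By homogeneity,

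$$\sum_{|\mathbf y|=n}f(\alpha u_{\mathbf y}v_{\mathbf y})=\alpha b,\qquad\text{where }b=\sum_{|\mathbf y|=n}f(v_{\mathbf y})\,u_{\mathbf y}.$$

Compare this with (2). Since $\|\alpha B\|\le\|B\|$ for $\alpha\in\Delta$, we have $|T^nf(\alpha)-\alpha b|\le L\delta_n$ throughout $\Delta$. Applying $T^k$ gives

$$|T^{n+k}f(\alpha)-\alpha M^kb|\le L\delta_n\qquad(\alpha\in\Delta,\ k\ge0). \tag{4}$$

Integrate against a probability measure $\mu$ and average over $k$. Since $M^k\to e\pi$ in Cesàro mean, and a shift by $n$ does not affect the limiting behavior of the averages,

$$\limsup_{N\to\infty}\Bigl|\frac1N\sum_{k<N}\mu(T^kf)-\pi b\Bigr|\le L\delta_n. \tag{5}$$

Fix a stationary distribution $\lambda$. For $\mu=\lambda$, (5) says that $|\lambda(f)-\pi b|\le L\delta_n$. Hence, for every $\mu$,

$$\limsup_{N\to\infty}\Bigl|\frac1N\sum_{k<N}\mu(T^kf)-\lambda(f)\Bigr|\le2L\delta_n.$$

If $M$ is aperiodic, then $M^k\to e\pi$, and (4) gives the same bound for $\limsup_k|\mu(T^kf)-\lambda(f)|$.

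Now let $n\to\infty$. By Theorem 1, these upper limits are 0. Lipschitz functions are dense in $C(\Delta)$, so both convergence assertions follow. Finally, a stationary $\mu$ equals its own Cesàro means, and so equals $\lambda$. $\square$

**5. Kaijser's result.** For completeness we include the passage from Theorem 2 to Theorem A. The argument is that of [10], Section 5, in condensed form.

PROOF OF THEOREM A. Let $M(\mathbf y)$ be subrectangular with $M(\mathbf y)_{ij}>0$, and choose $\mathbf z$ with $M(\mathbf z)_{ji}>0$. Then $G=M(\mathbf y)M(\mathbf z)$ is subrectangular, say with support $S_1\times S_2$, and $S=S_1\cap S_2$ contains $i$. When a power of $G$ is expanded, only intermediate indices in $S$ contribute. Thus

$$G^{n+2}=UH^nV,$$

where $U$, $H$ and $V$ are the $\mathcal X\times S$, $S\times S$ and $S\times\mathcal X$ submatrices of $G$.

All entries of $H$ are positive. By Perron's theorem there is a $\rho>0$ such that $H^n/\rho^n$ tends to a rank 1 matrix with positive entries. So $G^{n+2}/\rho^n$ tends to a matrix of rank at most 1 whose $(i,i)$ entry is positive, and Theorem 2 applies. $\square$

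**6. Two complements and a question.** First, in the aperiodic case of Theorem 2 the convergence is geometric. We use the submultiplicativity of $2\times2$ minors, as [2] does for quantum trajectories. Put

$$m(A)=\sum_{i,j,k,l}|A_{ik}A_{jl}-A_{il}A_{jk}|.$$

The Cauchy–Binet formula gives $m(AB)\le m(A)m(B)$. Also, for $A\ge0$,

$$d(A)^2\le\|A\|\,d(A)\le m(A)\le6\,\|A\|\,d(A). \tag{6}$$

The first inequality holds because $0\in\mathcal R$. For the second, assume $A\neq0$ and take $R=(Ae)(e^{\mathsf T}A)/\|A\|$, for which

$$\|A\|(A-R)_{ik}=\sum_{j,l}(A_{ik}A_{jl}-A_{il}A_{jk}).$$

For the third, take $R\in\mathcal R$ nearest to $A$. Its $2\times2$ minors vanish, so $m(A)\le2\|A-R\|(\|A\|+\|R\|)$, and $\|R\|\le2\|A\|$.

Let $\eta_n=\sum_{|\mathbf y|=n}m(M(\mathbf y))^{1/2}$. Since $\sum_{|\mathbf y|=n}\|M(\mathbf y)\|=s$, these facts and the Cauchy–Schwarz inequality give

$$\eta_{n+k}\le\eta_n\eta_k,\qquad\delta_n\le\eta_n\le(6s\delta_n)^{1/2}.$$

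By Theorem 1, some $\eta_n$ is less than 1. Hence $\eta_n$ and $\delta_n$ decay geometrically.

In the notation of Section 4, we have

$$|T^{n+k}f(\alpha)-\lambda(f)|\le2L\delta_n+|(\alpha M^k-\pi)b|.$$

The entries of $b$ are at most $(1+s)L$ in absolute value, by (4) with $k=0$ and $\alpha$ a vertex of $\Delta$. For aperiodic $M$, the convergence $M^k\to e\pi$ is geometric. Taking $k=n$ or $k=n+1$, we obtain constants $C$ and $\theta<1$, depending only on the stepping matrices, such that

$$\max_{\alpha\in\Delta}|T^Nf(\alpha)-\lambda(f)|\le CL\theta^N\qquad(N\ge0).$$

Second, formula (2) gives a quick proof that the rank 1 condition is necessary. This was asked in [10] and proved in [5]; the idea of comparing two extreme initial laws on a convex function is Kunita's [11]. Let $f$ be the Euclidean norm, and for a matrix $A$ with rows $A_i$ put

$$g(A)=\sum_if(A_i)-f\Bigl(\sum_iA_i\Bigr).$$

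This function is continuous and homogeneous, and it is positive whenever $A$ has rank at least 2. If $\overline{\mathcal C}$ contains no matrix of rank 1, compactness gives a $\kappa>0$ with $g(A)\ge\kappa\|A\|$ on $\overline{\mathcal C}$. Let $\mu$ be uniform on the vertices of $\Delta$, and let $\nu$ be the point mass at its center. By (1) and (2),

$$\mu(T^nf)-\nu(T^nf)=\frac1s\sum_{|\mathbf y|=n}g(M(\mathbf y))\ge\kappa\qquad(n\ge1).$$

Along a common subsequence, the Cesàro means started from $\mu$ and $\nu$ therefore converge to two different stationary distributions.

Finally, the maximum principle gives no bound on the first $n$ with $\eta_n<1$, and hence none on $\theta$. For rational stepping matrices satisfying the hypotheses of Theorem 2, can this $n$ be bounded explicitly in terms of $s$ and a common denominator of the entries?
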